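\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newtheorem{ass}[prop]{Assumption}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fg}{\mathfrak g}
\newcommand{\git}{/\!/}
\newcommand{\tX}{\widetilde X}
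\newcommand{\tZ}{\widetilde Z}
\newcommand{\Xqs}{X^{P\text{-}qs}}

\title{Quotients by Parabolic Groups without Quotienting-in-Stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hoskins and Jackson on geometric
quotients by parabolic groups, assuming only reductive GIT. The whole unipotent
radical is removed at once by a graded Frobenius argument, one character of the
central torus selects the stable locus, and one explicit blow-up gives the
projective completion. We also show that the theorem needs two corrections:
its stable locus must be shrunk when unipotent stabilisers jump in dimension,
and a non-reduced scheme needs a scheme-theoretic stabiliser hypothesis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The unstable points of a linear action of a reductive group fall into finitely
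many strata, and the orbits in each stratum correspond to the orbits of a
parabolic subgroup on a smaller scheme \cite{Kirwan}. Moduli problems for
objects of fixed Harder--Narasimhan type therefore lead to quotients by a
parabolic group $P=U\rtimes L$. Two things prevent a direct use of Geometric
Invariant Theory (GIT). The radical $U$ is not reductive, and the centre of
$L$, whose dimension is usually greater than one, fixes every split object.

Hoskins and Jackson \cite[Theorem 1.2]{HJ} constructed such quotients by
removing one block row of $P$ at a time. The purpose of this paper is to prove
their theorem directly.

\subsection{The main theorem}

The theorem concerns an explicit locus $\Xqs$ in a projective $P$-scheme $X$.
Its hypotheses are a condition (QiS) on minimal weight spaces, a weak condition
(WUU) on unipotent stabilisers and, for projectivity, a stronger condition (U),
whose unipotent part is called (UU). We recall these in \S\ref{sec defs}. Let
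$\Xqs_\circ$ be the set of $x\in\Xqs$ whose limit $p(x)$ in the minimal weight
space has stabilisers of the minimal dimensions specified in (WUU). Let (F) be
the condition that the minors of the infinitesimal $U$-action vanish whenever
their size exceeds the largest dimension of a $U$-orbit. This is automatic if
$X$ is reduced, or if some point has trivial $U$-stabiliser.

\begin{thm}\label{main}
Suppose that a parabolic subgroup $P<\SL_N$ acts linearly on an irreducible
projective scheme $X$, and that \emph{(QiS)} and \emph{(WUU)} hold. If $X$ is
not reduced, suppose also that \emph{(F)} holds.
\begin{enumerate}[label=\emph{(\roman*)}]
\item The locus $\Xqs_\circ$ is open and has a quasi-projective geometric
$P$-quotient.
\item This quotient is a dense open subscheme of a canonical projective scheme
$\tX\git P$, where $\tX$ is the blow-up of $X$ along one explicit ideal.
\item If \emph{(UU)} holds, or if $P$ is maximal, then $\Xqs_\circ=\Xqs$. If
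\emph{(U)} holds, then the quotient $\Xqs/P$ is projective.
\end{enumerate}
\end{thm}

\subsection{Two corrections}

Theorem \ref{main} differs from \cite[Theorem 1.2]{HJ} in two places, and in
both places the original statement is false.

First, \cite{HJ} asserts (i) for all of $\Xqs$. Example \ref{ex jump} is an
action of the Borel subgroup of $\SL_3$ on $\PP^6$ which satisfies (QiS) and
(WUU), but for which $\Xqs$ has no geometric quotient. The gap is in the proof
of \cite[Proposition 5.24(d)]{HJ}, which assumes that $p(x)$ avoids the centre
of a blow-up for every $x\in\Xqs$. The definition of $\Xqs_\circ$ supplies this
missing assumption. Whenever $\Xqs$ is open, $\Xqs_\circ$ is dense in it.

Second, \cite{HJ} allows non-reduced schemes but measures stabilisers only at
points. In Example \ref{ex nonreduced} even (U) holds, yet no non-empty
invariant open subset has a geometric quotient. So (F) cannot be omitted.

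\subsection{The method and earlier work}

The proof in \cite{HJ} applies the $\widehat U$-theorem of B\'erczi, Doran,
Hawes and Kirwan \cite{BDHK,BDHK2} at every stage. It follows stable points
through the intermediate quotients by an induction on three simultaneous
statements, transfers the stabiliser hypotheses to those quotients, and then
runs two sequences of blow-ups.

We observe instead that (QiS) gives the local coordinate rings an
$\NN^r$-grading, where $r$ is the rank of the central torus. Three elementary
arguments with this grading then suffice.
\begin{enumerate}
\item The vector fields along the $U$-orbits have a commuting basis of negative
degree, so each coordinate ring is locally a polynomial ring over its
$U$-invariants (Proposition \ref{prop unipotent}).
\item A character with rapidly decreasing entries has an explicit stable locus
for the central torus, found by solving a triangular linear system
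(Lemma \ref{lem torus}).
\item After blowing up one ideal of minors, Cramer's rule shows that the
dimension of the $U$-orbits no longer drops on the minimal weight space
(Proposition \ref{prop blowup}).
\end{enumerate}
We use no form of the $\widehat U$-theorem, no non-reductive Hilbert--Mumford
criterion, no partial desingularisation and no result of \cite{HJ}.

Several of the ideas have earlier sources. The closest is the relative GIT of
Hamilton, Hoskins and Jackson \cite{HHJ}, whose overall plan we share: work
locally over the minimal weight space, divide by $U$ using slices, and finish
with affine GIT twisted by a character. Slices for graded unipotent actions go
back at least to Greuel and Pfister \cite{GP}. Modin \cite{Modin} used stacks
of filtrations to prove the $\widehat U$-theorem with a stabiliser hypothesis
on $U$ alone; see also \cite{CM}. Thus Proposition \ref{prop unipotent} is
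essentially known. Our proof of it transplants the textbook proof of the
Frobenius theorem, which has graded versions in differential geometry
\cite{GG}.

Qiao \cite{Qiao} treated non-reduced schemes by means of Fitting ideals, from
which we take (F), and showed that one blow-up can replace the sequence in
\cite{BDHK2}. That construction works through a filtration of $U$, which ours
avoids. We linearise the blow-up as in \cite{K2}. Finally, the existence of a
single suitable character is deduced from the staged construction in
\cite[Proposition 4.27]{HJ}, and Lemma \ref{lem stab} adapts the dimension
count of \cite[Proposition 5.13]{HJ}.

\subsection{Overview of the paper}

In \S\ref{sec GIT} we recall reductive GIT and construct affine quotients by
tori and unipotent groups. The definitions needed for Theorem \ref{main} are in
\S\ref{sec defs}, its proof is in \S\ref{sec proof}, and the counterexamples
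are in \S\ref{sec examples}.

\subsection*{Notation and Conventions}

Schemes are of finite type over an algebraically closed field $k$ of
characteristic zero, and points are closed points. We write $\PP(V)$ for the
space of lines in $V$, and $Y_\sigma$ for the locus in $Y$ where $\sigma\neq0$.
If a group with Lie algebra $\fg$ acts on $Y$, then $\fg_y$ is the Lie algebra
of the stabiliser of $y$. Geometric quotients are meant in the sense of
\cite{MFK}.

\section{Geometric invariant theory}\label{sec GIT}

\subsection{Reductive quotients}

We use the following standard facts \cite[Chapters 1 and 2]{MFK}.

\begin{thm}\label{thm reductive}
Let $G$ be a reductive group, with representations $V$ and $V'$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $G$ acts on $\Spec B$, then $B^G$ is finitely generated and
$\Spec B\to\Spec B^G$ is a good quotient. It is geometric if all stabilisers
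are finite.
\item Let $Z\subset\PP(V)$ be closed and invariant. The affine quotients of the
sets $Z_\sigma$, for $\sigma$ an invariant form of positive degree, glue to a
good quotient $Z^{ss}\to Z\git G$ of their union, and $Z\git G$ is projective.
The stable locus $Z^s$ is the union of those $Z_\sigma$ on which all
stabilisers are finite.
\item Linearise $\PP(V)\times\PP(V')$ by $\cO(n,1)$. For $n\gg0$ the semistable
locus is independent of $n$, and $(z,z')$ is stable whenever $z$ is stable.
\end{enumerate}
\end{thm}

Part (iii) follows from the Hilbert--Mumford criterion. This tests the position
of $0$ relative to $C+\frac1nC'$, where $C$ and $C'$ are the weight polytopes
of $gz$ and $gz'$ for $g\in G$. Only finitely many pairs $(C,C')$ occur. For
each pair, $\{t\geq0:0\in C+tC'\}$ is an interval, and an interior point of $C$
is interior to $C+tC'$ for small $t$.

\subsection{Torus quotients}

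Let $T$ be a torus, and let $\lambda^{[1]},\dots,\lambda^{[r]}$ be
one-parameter subgroups which form a basis of its rational cocharacters. A
function $f$ on a $T$-scheme has \emph{degree} $d\in\mathbb Z^r$ if
$f(\lambda^{[i]}(t)y)=t^{d_i}f(y)$ for all $i$.

\begin{defn}
A \emph{cone} is an affine $T$-scheme $\Spec A$ with
$A=\bigoplus_{d\in\NN^r}A_d$. We put $A_+=\bigoplus_{d\neq0}A_d$ and identify
$\Spec A_0$ with the fixed locus $\Spec A/A_+$. We write
\[
p_{[i]}(y)=\lim_{t\to0}\lambda^{[i]}(t)y,\qquad
p_{>i}=p_{[i+1]}\circ\dots\circ p_{[r]},\qquad p_{>r}=\mathrm{id}.
\]
\end{defn}

On functions, $p_{[i]}$ kills $A_d$ if $d_i>0$ and is the identity on $A_d$
otherwise. These maps are idempotent. They commute with each other and with
equivariant morphisms of cones.

\begin{lemma}\label{lem torus}
Let $W=\Spec B$ be a cone. Fix finitely many homogeneous generators of $B$, and
let $e\geq1$ bound the entries of their degrees. Let $\theta\in\NN^r$ satisfy
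$\theta_i>e(\theta_{i+1}+\dots+\theta_r)$ for $1\leq i\leq r$. Then
\[
W'=\{w\in W: p_{>i}(w)\text{ is not fixed by }\lambda^{[i]}
\text{ for }1\leq i\leq r\}
\]
is open and has the geometric $T$-quotient
$\Proj\bigoplus_{m\geq0}B_{m\theta}$, which is projective over $\Spec B_0$.
\end{lemma}

\begin{proof}
The \emph{level} of a generator of degree $d\ne0$ is the largest $i$ with
$d_i>0$. Thus $w\in W'$ if and only if, for every $i$, some generator of level
$i$ is non-zero at $w$.

Let $v$ be a non-negative rational combination of degrees of generators of
level greater than $i$. The sum of its coefficients is at most
$v_{i+1}+\dots+v_r$, so $v_i\leq e(v_{i+1}+\dots+v_r)$. Hence
\begin{equation}\label{eq triangular}
v_j=\theta_j\text{ for all }j>i\quad\Longrightarrow\quad v_i<\theta_i.
\end{equation}
It follows that a monomial of degree $m\theta$ with $m>0$ has a factor of every
level. So $W_g\subset W'$ for all $g\in B_{m\theta}$.

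Conversely, let $w\in W'$, and choose generators $g_i$ of level $i$ which are
non-zero at $w$. Their degrees form a triangular basis of $\QQ^r$, so $w$ has
finite stabiliser and we can write $\theta=\sum a_i\deg g_i$. By
\eqref{eq triangular} and descending induction, every $a_i$ is positive. For
suitable $m>0$, the element $\prod g_i^{ma_i}\in B_{m\theta}$ is then non-zero
at $w$.

So $W'$ is the union of these affine sets $W_g$. By Theorem
\ref{thm reductive}(i) they have geometric quotients $\Spec(B_g)_0$, which are
the standard charts of $\Proj\bigoplus_m B_{m\theta}$. The last ring is
finitely generated, as it is $B[y]^T$ for a variable $y$ of degree $-\theta$.
\end{proof}

\subsection{Unipotent quotients}\label{sec unipotent}

Let a group with Lie algebra $\fg$ act on a scheme $Y$. A \emph{minor of size
$j$} is a determinant $\det(\xi_af_b)_{1\leq a,b\leq j}$, where the
$\xi_a\in\fg$ act as derivations on local functions $f_b$. These minors
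generate an ideal sheaf $\cI_j(\fg)$, the image of
$\bigwedge^j\fg\otimes\Omega^j_Y\to\cO_Y$. Its zeros are the points whose
orbits have dimension less than $j$.

Now let $T$ act on a unipotent group $U$. Suppose that every weight of $T$ on
the Lie algebra $\fu$ pairs with $(\lambda^{[1]},\dots,\lambda^{[r]})$ to give
a non-zero element of $\NN^r$. If $U\rtimes T$ acts on a cone $\Spec A$, the
weight vectors in $\fu$ act as homogeneous derivations which lower degrees. In
particular $A_0\subset A^U$.

\begin{prop}\label{prop unipotent}
Let $U\rtimes T$ act on a cone $\Spec A$. Suppose that $\cI_{c+1}(\fu)=0$ and
that every point of $\Spec A_0$ has a $U$-orbit of dimension $c$. Then $A^U$ is
finitely generated and $\Spec A\to\Spec A^U$ is a geometric $U$-quotient.
Locally over $\Spec A_0$, it has a $T$-equivariant section.
\end{prop}

\begin{proof}
Let $z\in\Spec A_0$. By multilinearity, some minor $\Delta=\det(\xi_af_b)$ of
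size $c$, formed from weight vectors $\xi_a$ and homogeneous functions $f_b$,
is non-zero at $z$. As $\Delta$ is homogeneous and $A_+$ vanishes at $z$, we
have $\Delta\in A_0$. All the claims are local over $\Spec A_0$, so we may
assume that $\Delta$ is a unit. No $f_b$ has degree zero, since $\fu$ kills
$A_0$.

Let $F$ be the $A$-module of derivations of $A$ spanned by $\fu$. It is graded
and closed under commutators. For $\xi\in\fu$ and $g\in A$, the minor formed
from $\xi_1,\dots,\xi_c,\xi$ and $f_1,\dots,f_c,g$ vanishes. Expanding along
the column of $g$ writes $\Delta\cdot\xi g$ as a combination of the $\xi_ag$,
with coefficients independent of $g$. Hence $\xi_1,\dots,\xi_c$ span $F$.
Inverting the matrix $(\xi_af_b)$ gives generators
$\partial_1,\dots,\partial_c$ of $F$ with
\[
\partial_af_b=\delta_{ab}.
\]
In particular, an element of $F$ which kills every $f_b$ is zero. This applies
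to the commutators $[\partial_a,\partial_b]$, and to the homogeneous components
of $\partial_a$ of degree other than $-\deg f_a$. So the $\partial_a$ commute
and lower degrees, and are therefore locally nilpotent.

If $\partial$ is a locally nilpotent derivation of $A$ and $\partial f=1$, then
$A$ is a polynomial ring in $f$ over $\ker\partial$. We recall the classical
argument. If $\partial^{n+1}g=0$, then $\partial^n$ kills
$g-f^n\partial^ng/n!$, so $f$ generates by induction on $n$; and applying
$\partial^n$ to a relation of degree $n$ shows that its leading coefficient
vanishes. Since $\ker\partial_1$ contains $f_2,\dots,f_c$ and is preserved by
$\partial_2,\dots,\partial_c$, we can repeat the argument. The common kernel of
the $\partial_a$ is that of $\fu$, so we obtain a polynomial ring
\[
A=A^U[f_1,\dots,f_c].
\]

Thus $A^U\cong A/(f_1,\dots,f_c)$ is finitely generated, and
$\Spec A\to\Spec A^U$ is a trivial $\mathbb A^c$-bundle whose zero section is
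$T$-equivariant. As $\Delta$ is a unit, every orbit has dimension $c$ and so is
open in its fibre. The fibres are irreducible, so each is a single orbit. The
projection is also open and surjective, and invariants commute with
localisation at an invariant. It is therefore a geometric quotient.
\end{proof}

\section{Parabolic quotients: Definitions and Assumptions}\label{sec defs}

\subsection{Subgroups of $P$}

Let $\lambda$ be a diagonal one-parameter subgroup of $\SL_N$ with $l=r+1\geq2$
distinct weights, in decreasing order, of multiplicities $m_1,\dots,m_l$. Let
$P=U\rtimes L$ be the corresponding group of block upper triangular matrices.
Let $T$ be the identity component of the centre of $L$, and put
\[
R=\prod_a\SL_{m_a},\qquad H=U\rtimes R,\qquad\text{so that }P=HT.
\]
The blocks $\fu_{ab}$ with $a<b$ are the weight spaces of $T$ in $\fu$.

For $1\leq i\leq r$, let $\lambda^{[i]}:\Gm\to T$ have one weight on the first
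$i$ blocks and a smaller weight on the others. These form a basis of the
rational cocharacters, and $\lambda$ is a combination of them with strictly
positive coefficients. The weight of $\lambda^{[i]}$ is positive on
\[
\fu^{[i]}=\bigoplus_{a\leq i<b}\fu_{ab}
\]
and zero on the other blocks, so $U\rtimes T$ is as in \S\ref{sec unipotent}.
Let $U^{[i]}$ be the normal subgroup of $P$ with Lie algebra $\fu^{[i]}$. Put
$U^{[0]}=\{1\}$ and $U^{[i-1,i]}=U^{[i-1]}\cap U^{[i]}$.

\subsection{Loci in $X$}

Let $V$ be a representation of $P$, and let $X\subset\PP(V)$ be an irreducible
invariant closed subscheme. Let $Z$ and $Z^{[i]}$ be the intersections of $X$
with the projectivised minimal weight spaces of $\lambda$ and $\lambda^{[i]}$
in $V$; these are $Z_{\min}$ and $Z^{[i]}_{\min}$ in \cite{HJ}. Let $p(x)$ and
$p_{[i]}(x)$ be the limits of $x$ under $\lambda(t)$ and $\lambda^{[i]}(t)$ as
$t\to0$, and put $p_{[r+1]}=\mathrm{id}$. Write $Z^s\subset Z^{ss}$ for the
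stable and semistable loci of $R$ in $Z$, and
\[
X_{\min}=p^{-1}(Z),\qquad X^{ss}_{\min}=p^{-1}(Z^{ss}),\qquad
X^s_{\min}=p^{-1}(Z^s).
\]
The group $H$ is the product of $U^{[i]}$ and a subgroup which centralises
$\lambda^{[i]}$ and so preserves $Z^{[i]}$. Hence
\begin{equation}\label{eq sweep}
HZ^{[i]}=UZ^{[i]}=U^{[i]}Z^{[i]}.
\end{equation}

For a normal subgroup $G$ of $P$, call $x$ \emph{$G$-generic} if
$\dim\Stab_G(x)$ is minimal among all points of $X$. Such points form a dense
$P$-invariant open set. Call $x$ \emph{$[i]$-generic} if it is generic for both
$U^{[i]}$ and $U^{[i-1,i]}$. From now on, $c$ denotes the dimension of the
$U$-orbit of a $U$-generic point.

\begin{defn}\label{def stable}
The locus of \cite[Definition 4.11]{HJ} and its corrected form are
\begin{align*}
\Xqs&=\{x\in X^s_{\min}: p_{[i+1]}(x)\notin U^{[i]}Z^{[i]}\text{ and }
p_{[i]}(x)\text{ is $[i]$-generic, for }1\leq i\leq r\},\\
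\Xqs_\circ&=\{x\in\Xqs: p(x)\text{ is $[i]$-generic for }1\leq i\leq r\}.
\end{align*}
\end{defn}

\subsection{The assumptions}

We list only those parts of \cite[Assumptions 4.29, 4.40 and 4.42]{HJ} that we
use, followed by (F).

\begin{ass}\label{ass}\
\begin{itemize}[leftmargin=4.5em]
\item[(QiS)] (1) We have $Z\subset Z^{[i]}$ for $1\leq i\leq r$.

\noindent(2) If $x\in X_{\min}$, $0<i<j<r$ and $p_{[j+1]}(x)\in Z^{[i]}$, then
$p_{[j]}(x)\in Z^{[i]}$.

\noindent(3) The locus $Z^s$ is non-empty.
\item[(WUU)] Some point of $Z$ is $[i]$-generic for all $i$.
\item[(UU)] Every point of $X^{ss}_{\min}$ is $[i]$-generic for all $i$.
\item[(U)] Condition (UU) holds and $Z^{ss}=Z^s$.
\item[(F)] The ideal $\cI_{c+1}(\fu)\subset\cO_X$ is zero.
\end{itemize}
\end{ass}

The ideal in (F) vanishes at every point, so (F) holds if $X$ is reduced. It
also holds if $c=\dim U$, because then $\bigwedge^{c+1}\fu=0$.

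\begin{rmk}
In \cite{HJ}, minimality and constancy of stabiliser dimensions refer to
certain open sets containing $X^{ss}_{\min}$. As $X$ is irreducible, the
minimal dimensions are the same as ours. The ranges of indices printed there
omit the case $i=r$ of (QiS)(1), and omit the condition $Z^{ss}=Z^s$ when
$l=2$. Both are intended and used; see Remark 4.32 and the proof of Proposition
5.14 in \cite{HJ}.
\end{rmk}

\subsection{Roadmap of the proof}

We shall construct the quotient of the locus $X^\dagger$ defined by
\begin{gather*}
Z^\circ=\{z\in Z^s: z\text{ is $U$-generic}\},\qquad X^\circ=p^{-1}(Z^\circ),\\
X^\dagger=\{x\in X^\circ: p_{>i}(x)\notin UZ^{[i]}\text{ for }1\leq i\leq r\}.
\end{gather*}
After covering $X_{\min}$ by cones, we show in \S\ref{sec locus} that
$X^\dagger=\Xqs_\circ$. In \S\ref{sec constant} we construct the quotient when
all points of $Z^{ss}$ are $U$-generic, and in \S\ref{sec blowup} we reduce to
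that case.

\section{Parabolic quotients: Proof of the Main Theorem}\label{sec proof}

Unless other hypotheses are listed, we assume (QiS), (WUU) and (F).

\subsection{A covering by cones}

Parts (1) and (3) of (QiS) show that the $Z^{[i]}$ have a common point. In
other words:
\begin{itemize}[leftmargin=3em]
\item[(C)] $X$ meets $\PP(V_\omega)$, where $\omega$ is a $T$-weight of $V$
which is minimal for every $\lambda^{[i]}$.
\end{itemize}
Assume only (C). Since $\lambda$ is a positive combination of the
$\lambda^{[i]}$, its minimal weight space is $V_\omega$. So $T$ acts trivially
on $Z$, and $p:X_{\min}\to Z$ is induced by the weight projection
$V\to V_\omega$, which is $U$-invariant and $L$-equivariant. In particular
$X_{\min}$ is open and $Z$ is irreducible.

Regard a form $\sigma$ of positive degree on $V_\omega$ as a form on $V$ by
this projection. By the minimality of $\omega$,
\[
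X_\sigma=p^{-1}(Z_\sigma)=\Spec A\quad\text{is a cone, with }
\Spec A_0=Z_\sigma .
\]
It is preserved by $U\rtimes T$, and by $P$ if $\sigma$ is $R$-invariant. These
cones cover $X_{\min}$. A point of $X_{\min}$ lies in $Z^{[i]}$ exactly when it
is fixed by $\lambda^{[i]}$.

\subsection{Describing the stable locus}\label{sec locus}

\begin{lemma}\label{lem stab}
A point $z\in Z$ is $U$-generic if and only if it is $[i]$-generic for all $i$.
In particular, $Z^\circ$ is non-empty.
\end{lemma}

\begin{proof}
For $x\in X$ put
$\delta(x)=\sum_{i=1}^r\bigl(\dim\fu^{[i]}_x-\dim\fu^{[i-1,i]}_x\bigr)$. Let
$\fu^{(i)}$ be the sum of the first $i$ block rows of $\fu$. As
$\fu^{[i]}\cap\fu^{(i-1)}=\fu^{[i-1,i]}$, the space
$\fu_x^{[i]}/\fu_x^{[i-1,i]}$ embeds in $\fu_x^{(i)}/\fu_x^{(i-1)}$. Therefore
$\delta(x)\leq\dim\fu_x$. A point $z\in Z$ is fixed by $T$, so
\[
\fu_z=\bigoplus_{a<b}(\fu_{ab})_z\qquad\text{and}\qquad\delta(z)=\dim\fu_z .
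\]

Suppose that $z$ is $[i]$-generic for all $i$. Choose $x\in X$ which has the
same property and is also $U$-generic. Then
$\dim\fu_z=\delta(z)=\delta(x)\leq\dim\fu_x$, so $z$ is $U$-generic.

Conversely, suppose that $z$ is $U$-generic. By (WUU), semicontinuity and the
irreducibility of $Z$, some $z'\in Z$ is $[i]$-generic for all $i$ and
minimises every $\dim(\fu_{ab})_{z'}$ over $Z$. Since
$\dim\fu_z\leq\dim\fu_{z'}$, the stabilisers of $z$ and $z'$ have the same
dimension in every block. So $z$ is $[i]$-generic for all $i$.

Finally, $Z^\circ$ is the intersection of two non-empty open subsets of $Z$.
\end{proof}

\begin{prop}\label{prop locus}
We have $\Xqs_\circ=X^\dagger$.
\end{prop}

\begin{proof}
For $x\in X_{\min}$, the point $p(x)$ lies in the closure of the $T$-orbit of
$p_{[i]}(x)$. So if $p(x)$ is $[i]$-generic, then so is $p_{[i]}(x)$. By Lemma
\ref{lem stab} and \eqref{eq sweep}, it remains to show for $x\in X^\circ$ that
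\[
p_{[i+1]}(x)\in UZ^{[i]}\iff p_{>i}(x)\in UZ^{[i]}.
\]

By Proposition \ref{prop unipotent}, $x$ lies in a $(U\rtimes T)$-invariant
open cone $Y\subset X^\circ$ whose $U$-quotient has a $T$-equivariant section.
Let $s:Y\to Y$ be the quotient map followed by this section. It is
$U$-invariant and $T$-equivariant, and $s(y)\in Uy$. Hence $y\in UZ^{[i]}$ if
and only if $s(y)\in Z^{[i]}$. As $s$ commutes with every $p_{[j]}$, it
suffices to prove, for $x'=s(x)$, that
\[
p_{[i+1]}(x')\in Z^{[i]}\iff p_{>i}(x')\in Z^{[i]}.
\]
There is nothing to prove if $i=r$. The forward implication holds because
$Z^{[i]}$ is closed and $T$-invariant. For the converse, put
$y_j=p_{[i+1]}\circ\dots\circ p_{[j]}(x')$, so that $p_{[j]}(y_j)=y_j$ and
$p_{[j+1]}(y_j)=y_{j+1}$. For $i<j<r$, condition (QiS)(2) shows that
$y_{j+1}\in Z^{[i]}$ implies $y_j\in Z^{[i]}$. Now descend from
$y_r=p_{>i}(x')$ to $y_{i+1}=p_{[i+1]}(x')$.
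\end{proof}

\subsection{The case when the unipotent stabilisers have constant dimension}
\label{sec constant}

\begin{prop}\label{prop constant}
Assume only \emph{(C)}, \emph{(F)} and that every point of $Z^{ss}$ is
$U$-generic. Then there are a $P$-invariant open set
$\Omega\subset X^{ss}_{\min}$ and a surjective invariant morphism
$\Omega\to X\git P$ to a projective scheme, determined by the action on
$X^{ss}_{\min}$, with the following properties. We have
$\Omega\cap X^s_{\min}=X^\dagger$, and the morphism restricts to a geometric
$P$-quotient from $X^\dagger$ onto an open subscheme of $X\git P$.
\end{prop}

\begin{proof}
Let $M=Z\git R$. The composite $\pi:X^{ss}_{\min}\to Z^{ss}\to M$ is affine and
$P$-invariant. Put
\[
\cB=(\pi_*\cO)^H,\qquad W=\Spec_M\cB,
\]
and let $q:X^{ss}_{\min}\to W$ be the natural $T$-equivariant map. On a cone
$X_\sigma=\Spec A$, with $\sigma$ invariant under $R$, this map is
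\[
\Spec A\longrightarrow\Spec A^U\longrightarrow\Spec(A^U)^R .
\]
By Proposition \ref{prop unipotent} and Theorem \ref{thm reductive}(i), $q$ is
surjective and $\cB$ is a finitely generated $\NN^r$-graded algebra with
$\cB_0=\cO_M$. Cover $M$ by finitely many such charts, and choose one $\theta$
for which Lemma \ref{lem torus} applies on all of them. The lemma gives an open
set $W'\subset W$, independent of $\theta$, with geometric quotient
\[
X\git P:=W'/T=\Proj_M\bigoplus_{m\geq0}\cB_{m\theta}.
\]
This is projective over $M$, and hence projective. Put $\Omega=q^{-1}(W')$.

Now suppose that $Z_\sigma\subset Z^s$. Then $R$ acts on $\Spec A^U$ with
finite stabilisers, because this scheme maps equivariantly to $Z_\sigma$. So
$q$ is a geometric $H$-quotient over the open set $Z^s/R\subset M$. As $P=HT$,
the part of $X\git P$ over $Z^s/R$ is a geometric $P$-quotient of
$\Omega\cap X^s_{\min}$.

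For $y\in X^s_{\min}$, we claim that $q(y)$ is fixed by $\lambda^{[i]}$ if and
only if $y\in UZ^{[i]}$. If $q(y)$ is fixed, then $q(y)=q(p_{[i]}(y))$, so
$y\in Hp_{[i]}(y)\subset UZ^{[i]}$ by \eqref{eq sweep}. The converse holds
because $q$ is $U$-invariant and $T$-equivariant. Taking $y=p_{>i}(x)$ gives
$\Omega\cap X^s_{\min}=X^\dagger$, since here $X^\circ=X^s_{\min}$.
\end{proof}

\subsection{The case when the unipotent stabilisers jump}\label{sec blowup}

Let $E=d\lambda(1)$. On a cone, $E$ kills $A_0$ and multiplies every other
$A_d$ by a positive integer. Let $\widehat\fu=\fu\oplus kE$ be the Lie algebra
of the normal subgroup $U\rtimes\lambda(\Gm)$ of $P$.

\begin{defn}
Let $\varphi:\tX\to X$ be the blow-up of the $P$-invariant ideal
$\cJ=\cI_c(\widehat\fu)$.
\end{defn}

As $\cJ\supset\cI_c(\fu)$, the map $\varphi$ is an isomorphism over the
$U$-generic locus. This locus is open and $T$-invariant, so it contains
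$X^\circ$. The complement of the exceptional divisor $D$ is schematically dense
in $\tX$. Hence $\tX$ is irreducible, has the same value of $c$, and satisfies
(F).

Choose $m$ such that $\cJ(m)$ is generated by the space $J_m$ of forms of
degree $m$ on $V$ which vanish on the subscheme defined by $\cJ$. Put
$V'=J_m^*$. For $n\geq1$ we have equivariant embeddings
\[
\tX\subset\PP(V)\times\PP(V')\subset\PP(\Sym^nV\otimes V'),
\]
which linearise the action on $\varphi^*\cO(n+m)\otimes\cO(-D)$. Every weight
of $V'$ is a weight of $\Sym^mV$, and the points of the non-empty set $Z^\circ$
lift to $\PP(V_\omega)\times\PP(V'_{m\omega})$. So $\tX$ satisfies (C) with the
weight $(n+m)\omega$, and its minimal weight space is
\[
\tZ=\tX\cap\bigl(\PP(V_\omega)\times\PP(V'_{m\omega})\bigr)\supset Z^\circ .
\]

\begin{prop}\label{prop blowup}
Every point $\tilde z\in\tZ$ is $U$-generic.
\end{prop}

\begin{proof}
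Choose linear forms $\sigma$ on $V_\omega$ and $g$ on $V'_{m\omega}$ which are
non-zero at $\tilde z$, and regard $g$ as a weight vector in $J_m$. Write
$X_\sigma=\Spec A$, and let $J\subset A$ correspond to $\cJ$. Then
$g/\sigma^m\in J$ has degree zero and generates the invertible ideal
$J\cO_{\tX,\tilde z}$.

The ideal $J$ is generated by the minors formed from homogeneous functions,
weight vectors of $\fu$, and $E$. These minors are homogeneous, so $g/\sigma^m$
is an $A_0$-linear combination of those of degree zero. One of the latter, say
$\Delta=\det(\xi_af_b)$, must also generate $J\cO_{\tX,\tilde z}$. In
particular $\Delta\neq0$. A minor involving $E$ lies in $A_+$, so all the
$\xi_a$ lie in $\fu$. Since $\fu$ kills $A_0$, we have $Ef_b=w_bf_b$ with
$w_b>0$.

The point $\tilde z$ lies in the chart $\Spec A'$ of the blow-up, where
$A'=A[J/\Delta]$ is a graded subring of $A_\Delta$. Let $\Delta_a\in J\cap A_+$
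be the minor obtained from $\Delta$ by replacing $\xi_a$ with $E$, and put
$h_a=\Delta_a/\Delta\in A'_+$. Cramer's rule gives
\[
\sum_a h_a\,\xi_af_b=w_bf_b\qquad(1\leq b\leq c).
\]
Apply $\xi_j$ and reduce modulo $(A_\Delta)_+$, which contains the $h_a$. This
yields
\[
\sum_a(\xi_jh_a)(\xi_af_b)\equiv w_b\,\xi_jf_b\qquad(1\leq j,b\leq c).
\]
Taking determinants and cancelling the unit $\Delta$, we get
\[
\det(\xi_jh_a)-w_1\cdots w_c\in A'\cap(A_\Delta)_+=A'_+ .
\]
As $\tilde z$ is fixed by $T$, the ideal $A'_+$ vanishes at $\tilde z$. So the
minor $\det(\xi_jh_a)$ of size $c$ is non-zero there, and
$\dim U\tilde z=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $n\gg0$. By Theorem \ref{thm reductive}(iii), we have
$Z^\circ\subset\tZ^s$, and $\tZ^{ss}$ is independent of $n$. It is also
independent of $m$, since the linearisation depends only on $n+m$. By
Proposition \ref{prop blowup}, we may apply Proposition \ref{prop constant} to
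$\tX$. We obtain a surjection $\widetilde\Omega\to\tX\git P$ onto a projective
scheme which depends on none of our choices.

Regard $X^\circ$ as a $P$-invariant open subset of $\tX$. It is preserved by
$p$ and by every $p_{[i]}$, so it lies in $\tX^s_{\min}$. Within $X^\circ$,
both $Z^{[i]}$ and $\tZ^{[i]}$ consist of the fixed points of $\lambda^{[i]}$.
With Proposition \ref{prop locus}, this gives
\[
\Xqs_\circ=X^\dagger=\tX^\dagger\cap X^\circ=\widetilde\Omega\cap X^\circ .
\]
So $\Xqs_\circ$ is open in $X$, and is an invariant open subset of
$\tX^\dagger$. It therefore has a geometric quotient which is open in
$\tX\git P$. This quotient is dense, because $X^\circ$ is dense in $\tX$ and
$\widetilde\Omega\to\tX\git P$ is surjective. This proves (i) and (ii).

The extra condition defining $\Xqs_\circ$ is automatic under (UU). It is also
automatic if $P$ is maximal, as then $r=1$ and $p=p_{[1]}$. Finally, suppose
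that (U) holds. By Lemma \ref{lem stab}, Proposition \ref{prop constant}
applies to $X$ itself. Since $X^{ss}_{\min}=X^s_{\min}$, we have
$\Omega=X^\dagger=\Xqs$. Hence $\Xqs/P=X\git P$ is projective.
\end{proof}

\begin{rmk}
By Lemma \ref{lem stab}, $\Xqs_\circ$ is the intersection of $\Xqs$ with the
dense open set $X^\circ$. It is therefore non-empty exactly when $\Xqs$ has
non-empty interior. Condition (QiS)(2) was used only to identify $\Xqs_\circ$
with $X^\dagger$; the quotient of $X^\dagger$ exists without it.
\end{rmk}

\section{Counterexamples to the uncorrected statement}\label{sec examples}

In these examples $P$ is a Borel subgroup, so $R$ is trivial and
$X^s_{\min}=X_{\min}$. The full forms of (QiS) and (WUU) in \cite{HJ} add two
things to Assumption \ref{ass}. The first is a set of inclusions which follow
from (QiS)(1) when $l\leq3$. The second is a pair of non-degeneracy conditions
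which hold when $\Xqs\neq\emptyset$. So the examples satisfy the hypotheses in
their original form.

\begin{ex}[The locus $\Xqs$ need not have a geometric quotient]\label{ex jump}
Let $P$ be the Borel subgroup of $\SL_3$, with simple roots
$\alpha_1,\alpha_2$. Let $X=\PP^6$ have coordinates
$[s_0:s_1:x_1:y_1:x_2:y_2:w]$, which $T$ scales with weights
\[
0,\ 0,\ \alpha_1,\ \alpha_1,\ \alpha_2,\ \alpha_2,\ \alpha_1+\alpha_2 .
\]
Let an element of $U$ with superdiagonal entries $u_1,u_2$ act by
\[
x_1\mapsto x_1+u_1s_1,\qquad x_2\mapsto x_2+u_2s_1,\qquad
w\mapsto w+u_1y_2+u_2y_1,
\]
fixing the other coordinates. Then $Z^{[i]}=\{x_i=y_i=w=0\}$ and
$Z=Z^{[1]}\cap Z^{[2]}$. Condition (QiS)(2) is vacuous, so (QiS) holds.

The group $U^{[i]}$ acts through $u_i$, and $U^{[1,2]}$ acts trivially. So a
point is $[1]$-generic exactly when $(s_1,y_2)\neq0$, and $[2]$-generic exactly
when $(s_1,y_1)\neq0$. The points of $Z$ with $s_1\neq0$ show that (WUU) holds.

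Consider the invariant open set $Y=\{s_0y_1y_2\neq0\}$. The map $p_{[1]}$
retains $y_2$, the map $p_{[2]}$ retains $y_1$, and $y_i$ vanishes on
$UZ^{[i]}$. Hence $Y\subset\Xqs$. On $Y$, the $U$-invariant functions $y_1/s_0$
and $y_2/s_0$ are units with independent $T$-weights, so
\[
\dim Px=2+\dim Ux=
\begin{cases}4&\text{if }s_1\neq0,\\ 3&\text{if }s_1=0.\end{cases}
\]
Fibre dimension is upper semicontinuous on the source, so no morphism from $Y$
has these orbits as its fibres. Thus $\Xqs$ has no geometric quotient. The
corrected locus $\Xqs_\circ$ omits the hyperplane $s_1=0$.
\end{ex}

\begin{ex}[The locus $\Xqs$ need not be open]
Let the same group act on $\PP^4$, with coordinates $[s_0:s_1:x_1:y_2:w]$ of
the same weights as before, by $x_1\mapsto x_1+u_1s_1$ and $w\mapsto w+u_1y_2$.
Again (QiS) and (WUU) hold. Every point is $[2]$-generic, and a point is
$[1]$-generic exactly when $(s_1,y_2)\neq0$. For $x\in X_{\min}$, the point
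$p_{[2]}(x)=[s_0:s_1:x_1:0:0]$ lies outside $UZ^{[1]}$ exactly when $s_1=0$ and
$x_1\neq0$. Hence $\Xqs=\{s_1=0,\ s_0x_1y_2\neq0\}$, which is non-empty and has
empty interior.
\end{ex}

\begin{ex}[Condition (F) cannot be omitted]\label{ex nonreduced}
Let $P$ be the Borel subgroup of $\SL_2$, with positive root $\alpha$. Let it
act on $\PP^3$, with coordinates $[s:\varepsilon:x:y]$ of weights
$0,0,\alpha,\alpha$, by $x\mapsto x+u\varepsilon$. Let $X$ be the double plane
$\varepsilon^2=0$. As $U$ fixes every point of $X$, conditions (QiS), (WUU) and
(U) all hold, and $\Xqs=\{s\neq0,\ (x,y)\neq0\}$.

Put $s=1$. An invariant function on a non-empty invariant open set can be
written generically as $f+\varepsilon g$ with $f,g\in k(x,y)$. Invariance under
$U$ gives $\partial f/\partial x=0$, and invariance under $T$ then makes $f$
constant. If such an open set had a geometric quotient, the preimage of a
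non-empty affine open subset of the quotient would therefore be a single orbit.
This is impossible, since $X$ has dimension two and its orbits have dimension
at most one.
\end{ex}

\end{document}
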